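# The p-Laplace equation with Hardy potential and absorption: a complete classification without symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $N\ge2$, $1<p<\infty$, $q>p-1$ and $\theta\in\mathbb R$. Write $x=r\sigma$ with $\sigma\in S=S^{N-1}$, and give $S$ total measure one. We study

$$-\Delta_pu+\frac{\mu(\sigma)}{r^p}\,u^{p-1}+b(\sigma)\,r^\theta u^q=0,\qquad \mu,b\in L^\infty(S),\quad \operatorname{ess\,inf}b>0. \tag{1}$$

A *solution* is a positive weak solution in $W^{1,p}_{loc}\cap L^\infty_{loc}$. Put

$$m=q+1-p,\qquad \gamma=\frac{p+\theta}{m},\qquad s_*=\frac{N-p}{p}.$$

### Known results

The case $\mu=0$ goes back to Vázquez–Véron [VV], Friedman–Véron [FV] and Cîrstea–Du [CD]. For $p=2$ and constant $\mu$, the classification is due to Guerch–Véron [GV], Cîrstea [Ci], Wei–Du [WD] and Cîrstea–Fărcăşeanu [CF1].

To my knowledge, the best quasilinear result is that of Bidaut-Véron and Chen [BC]. They classify all solutions near $0$, near $\infty$ and in $\mathbb R^N\setminus\{0\}$, assuming that **$p<N$, $\mu$ is constant and $b=1$**. They trap each solution between radial solutions and study those in a phase plane.

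In related work, [CF2] treats radial solutions for $p=2$ with gradient-dependent absorption, and [FP, Ho] study quotients of positive solutions when there is no absorption.

### What is new

We remove all three assumptions of [BC]. We classify the local and global solutions of (1) **for every $p>1$ and arbitrary bounded measurable $\mu(\sigma)$ and $b(\sigma)$ as in (1)**, with exact asymptotics in every borderline case. In this setting there are generally no radial solutions and no phase plane. The profiles may have critical points, where the strong comparison principle is unavailable. Some of the logarithmic rates differ from the radial ones.

The characteristic equation of [BC] is replaced by an eigenvalue problem.

**Proposition 1.** *For each $s\in\mathbb R$ there is a unique pair $\Lambda(s)\in\mathbb R$, $0<\phi_s\in C^1(S)$, with $\int_S\phi_s^p=1$, such that $v_s=r^{-s}\phi_s(\sigma)$ satisfies*

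$$-\Delta_pv_s+\mu r^{-p}v_s^{p-1}=\Lambda(s)r^{-p}v_s^{p-1}.$$

*The function $\Lambda$ is continuous, strictly increasing for $s\le s_*$, strictly decreasing for $s\ge s_*$, and tends to $-\infty$ at $\pm\infty$. Its maximum is*

$$\Lambda_*=\min\Big\{\int_S(s_*^2\phi^2+|\nabla\phi|^2)^{p/2}+\mu|\phi|^p:\ \int_S|\phi|^p=1\Big\}.$$

*If $\Lambda(\gamma)<0$, then (1) has exactly one solution of the form $u^*=r^{-\gamma}\Omega(\sigma)$.*

When $\Lambda_*\ge0$, let $s_-\le s_*\le s_+$ be the zeros of $\Lambda$. Write $v_\pm=v_{s_\pm}$ and $v_*=v_{s_*}$. Set

$$k=p\ \text{ if } p=N \text{ and }\mu\equiv0,\qquad k=2\ \text{ otherwise.}$$

At each end, $0$ or $\infty$, define a small profile $v=r^{-s}\phi$ and a large profile $V$:

- If $\Lambda_*>0$, let $(v,V)=(v_+,v_-)$ at $\infty$ and $(v,V)=(v_-,v_+)$ at $0$.
- If $\Lambda_*=0$, let $v=v_*$ and $V=|\ln r|^{k/p}v_*$.

We write $u\sim h$ if $u/h\to1$ uniformly in $\sigma$.

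**Theorem A (local classification).** *Every solution of (1) in a punctured ball or an exterior domain is asymptotic to one of the profiles in the relevant row below, where $c>0$. Every listed profile occurs, for every $c>0$.*

| | $\Lambda_*$ | at $\infty$ | at $0$ | profiles |
|---|---|---|---|---|
| (a) | $<0$ | any $\gamma$ | any $\gamma$ | $u^*$ |
| (b) | $\ge0$ | $\gamma>s_+$ | $\gamma<s_-$ | $u^*$ |
| (c) | $\ge0$ | $\gamma<s_-$ | $\gamma>s_+$ | $u^*,\ cV,\ cv$ |
| (d) | $>0$ | $s_-\le\gamma<s_+$ | $s_-<\gamma\le s_+$ | $cv$ |
| (e) | $>0$ | $\gamma=s_+$ | $\gamma=s_-$ | $w(\lvert\ln r\rvert)\,v$ |
| (f) | $=0$ | $\gamma=s_*$ | $\gamma=s_*$ | $C_*\lvert\ln r\rvert^{-k/m}v$ |

*In (e), let $s(\varepsilon)$ be the zero corresponding to $s$ when $\mu$ is replaced by $\mu+\varepsilon b\phi^m$, and let $\delta(\varepsilon)=|s(\varepsilon)-s|$. Then $w$ is defined by*

$$w'=-\delta(w^m)\,w,\qquad w(0)=1.$$

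*If $s\ne0$, or if $p\ge2$ and $\mu\not\equiv0$, then $w(t)\sim c_0t^{-1/m}$. If $s=0$ and $\mu\equiv0$, then $w(t)\sim c_0t^{-(p-1)/m}$. In both cases $c_0>0$.*

*In (f),*

$$C_*^m=\frac{(k-1)k^{k-1}(q+1)\,\mathcal D}{m^k\int_Sb\phi^{q+1}}.$$

*Here $\mathcal D=1$ if $p=N$ and $\mu\equiv0$. Otherwise*

$$\mathcal D=\min_{\chi\in H^1(S)}\int_S\phi^p\,a\,(1,\nabla\chi)\cdot(1,\nabla\chi)>0,$$

*where $a$ is the Hessian of $|\xi|^p/p$ at $\xi=(-s_*,\nabla\ln\phi)$.*

**Theorem B (global classification).** *The solutions of (1) in $\mathbb R^N\setminus\{0\}$ are as follows.*

1. *If $\Lambda(\gamma)\ge0$, there are none.*
2. *If $\Lambda_*<0$, the only one is $u^*$.*
3. *If $\Lambda_*\ge0$ and $\gamma<s_-$, they are $u^*$ and a family $(u_c)_{c>0}$, where $u_c$ is the unique solution with $u_c\sim u^*$ at $0$ and $u_c\sim cV$ at $\infty$. If $\Lambda_*\ge0$ and $\gamma>s_+$, the same holds with $0$ and $\infty$ exchanged.*

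*In particular, every global solution is invariant under each orthogonal map preserving $\mu$ and $b$.*

For constant $\mu$ we have $\phi_s=1$ and $\Lambda(s)=\mu+(N-p)|s|^{p-2}s-(p-1)|s|^p$. Taking $p<N$ and $b=1$ recovers the classification of [BC]. In that case $\mathcal D=(p-1)s_*^{p-2}$; the factor $p-1$ is missing from the constant printed there for case (f).

For an example of the new rates, let $p=N\ge3$ and $\Lambda_*=0$. If $\mu\equiv0$, the powers of $|\ln r|$ in (c) and (f) are $1$ and $-N/m$. For every other $\mu$ with $\Lambda_*=0$, however small, they are $2/N$ and $-2/m$.

The proofs use several known ideas: Picone's identity [AH], rescaling combined with strong comparison [FV, FP], an ergodic approximation for separable solutions [PV], and the corrector from homogenization theory. The main new steps are Lemma 4 in the degenerate case, the use of the localized comparison in Lemma 1(iii), and the reduction to a Riccati equation in Lemma 6.

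## 2. Tools on the cylinder

Put $t=\ln r$ and $\kappa=N-p$, and work on $\mathbb R\times S$. Let $D=(\partial_t,\nabla)$, $\mathbf e=(1,0)$ and $A(\xi)=|\xi|^{p-2}\xi$. For a vector $F$, write $F_0=F\cdot\mathbf e$. The positive constants $C,c,\alpha$ may change from line to line.

With $Y=D\ln u$, the equation $-\Delta_pu+r^{-p}(\mu+f)u^{p-1}=0$ becomes

$$\operatorname{div}A(Y)+\kappa A(Y)_0+(p-1)|Y|^p=\mu+f. \tag{2}$$

Call $u>0$ *admissible* if $Y$ is bounded in some $C^\alpha$ and (2) holds weakly with $f=f[u]\in L^\infty$. Call it *entire* if it is defined on all of $\mathbb R\times S$.

We have $f[cu]=f[u]$. The eigenvalue problem is $f[v_s]=-\Lambda(s)$, and (1) is

$$f[u]=b\,(e^{\gamma t}u)^m. \tag{3}$$

Subsolutions satisfy (3) with $\ge$, and supersolutions with $\le$. The *translates* $e^{\gamma T}u(t+T,\sigma)$ of a solution are solutions.

The reflection $t\mapsto-t$ changes the signs of $\kappa$, $\gamma$ and $s$. We therefore allow $\kappa=\pm(N-p)$, with $s_*=\kappa/p$. Every statement then has a mirror image, and it suffices to study the end $t\to+\infty$.

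We use four standard facts.

**(E1) Harnack inequality and regularity** [Tr, To]. A nontrivial nonnegative solution with bounded $f$ is positive. At distance at least $1$ from the boundary of the cylinder, $\|D\ln u\|_{C^\alpha}$ is bounded in terms of $N,p,\|\mu\|_\infty,\|f\|_\infty$. Hence families with uniformly bounded $f$, normalized at one point, are precompact in $C^1_{loc}$.

**(E2) Keller–Osserman bound** [VV, BC]. At distance at least $1$ from the boundary, solutions of (3) satisfy $u\le Ce^{-\gamma t}$. Indeed, after scaling, $\Delta_pu\ge cu^q-C$ in a ball $B_R(x_0)$, and one compares with $C'(R^{p'}-|x-x_0|^{p'})^{-p/m}$. This works for every $p>1$. Solutions are thus admissible away from the boundary.

**(E3) Dirichlet problem.** On a finite cylinder, (3) has an admissible solution with any given positive $C^{1,\alpha}$ boundary values. One minimizes the energy, which is coercive since $q+1>p$. Truncation gives a bounded nonnegative minimizer. It is positive by (E1), and satisfies $C^{1,\alpha}$ estimates up to the boundary by [Li].

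**(E4) Nondegenerate strong comparison.** Suppose $u_1\le u_2$ are admissible, $f[u_1]=f[u_2]$, and $Du_2$ never vanishes. If they touch at an interior point, they coincide. Indeed, near a contact point their difference solves a linear uniformly elliptic equation, so the contact set is open.

We also use interpolation: if a function is bounded in $C^\alpha$ and has $L^1$ norm at most $\varepsilon\le1$, its supremum is at most $C\varepsilon^c$.

### Picone identities

Let $B(\xi,\eta)=|\xi|^p-|\eta|^p-pA(\eta)\cdot(\xi-\eta)$. The usual vector inequalities are

$$B(\xi,\eta)\asymp(A(\xi)-A(\eta))\cdot(\xi-\eta)\asymp(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$$

and $|A(\xi)-A(\eta)|\asymp(|\xi|+|\eta|)^{p-2}|\xi-\eta|$. For bounded vectors and $\nu=\max(p,p')$, they give

$$|\xi-\eta|^\nu+|A(\xi)-A(\eta)|^\nu\le CB(\xi,\eta). \tag{4}$$

For an admissible pair $(u_1,u_2)$, put

$$f_i=f[u_i],\quad Y_i=D\ln u_i,\quad \rho_i=e^{\kappa t}u_i^p,\quad z=\ln(u_1/u_2),\quad F=A(Y_1)-A(Y_2).$$

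Subtracting the two equations (2) and using the product rule gives

$$\operatorname{div}(\rho_1F)=\rho_1\big(f_1-f_2+B(Y_1,Y_2)\big), \tag{5}$$

$$\operatorname{div}(\rho_2F)=\rho_2\big(f_1-f_2-B(Y_2,Y_1)\big). \tag{6}$$

**Lemma 1.** *Suppose $f_1\ge f_2$ on $\{z>0\}$, and $z\le0$ at $t=t_0$.*

*(i) If $z\le0$ at $t=t_1>t_0$, then $z\le0$ for $t_0\le t\le t_1$.*

*(ii) If the pair is admissible on $\{t\ge t_0\}$ and $\rho_1$ is bounded there, then $z\le0$ there.*

*(iii) If $\partial_t\ln\rho_1\le-\omega<0$ for $t_0\le t\le t_1$, then $z\le Ce^{-c(t_1-t)}$ there. The constants depend only on $N,p,\omega$ and the bounds for $|Y_i|$.*

*Proof.* Let $W(t)=\int_S(\rho_1-\rho_2)^+F_0$. Then $W(t_0)=0$, and (4)–(6) give

$$W'\ge\int_{S\cap\{z>0\}}\rho_1B(Y_1,Y_2)\ge c\int_{S\cap\{z>0\}}\rho_1\big(|Dz|^\nu+|F|^\nu\big).$$

In (i), $W(t_1)=0$, so $Dz^+=0$ and $z^+=0$.

In (ii), Hölder's inequality gives $W'\ge cW^\nu$. Since $W$ does not blow up in finite time, $W\equiv0$. Again $z^+=0$.

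In (iii), $W(t_1)\le C\max_S\rho_1(t_1,\cdot)\le C\min_S\rho_1(t_1,\cdot)$. Hence

$$\int_{t_0}^{t_1}\!\!\int_Se^{\omega(t_1-t)}|Dz^+|^\nu\le C.$$

Integrating $\partial_tz^+$ from $t_0$ and using Hölder's inequality, we get $\int_Sz^+(t,\cdot)\le Ce^{-\omega(t_1-t)/\nu}$. Since $z^+$ is Lipschitz, interpolation finishes the proof. ∎

**Lemma 2.** *Let $u_1,u_2$ be entire and admissible, with $\sup z<\infty$. Then $f_1-f_2$ has no positive essential lower bound on any set $\Sigma_\varepsilon=\{z>\sup z-\varepsilon\}$.*

*Proof.* Suppose $f_1-f_2\ge c>0$ on some $\Sigma_\varepsilon$. Since $Dz$ is uniformly continuous, $\sup_{\Sigma_\varepsilon}|Dz|\to0$ as $\varepsilon\to0$. For small $\varepsilon$, equation (2) therefore gives $\operatorname{div}F\ge c/2$ and $|F|\le c/4$ on $\Sigma_\varepsilon$.

Test with $\psi=e^{-|t|}(z-\sup z+\varepsilon)^+$. As $F\cdot Dz\ge0$, we get $\frac c2\int\psi\le\frac c4\int\psi$, a contradiction. ∎

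## 3. Separable solutions

**Lemma 3.** *Suppose (3) has an admissible subsolution $\underline u=e^{-\gamma t}\psi(\sigma)$. Then it has exactly one entire solution $u\asymp e^{-\gamma t}$. This solution has the form $e^{-\gamma t}\Omega(\sigma)$, and lies between $\underline u$ and any supersolution $Ce^{-\gamma t}\ge\underline u$.*

*Proof.* For large $C$, the function $Ce^{-\gamma t}$ is a supersolution. Solve (3) on $[-n,n]\times S$ with boundary values $\underline u$, apply Lemma 1(i), and let $n\to\infty$. This gives existence and the bounds.

If two such solutions had $\sup z>0$, then $f_1-f_2\ge c>0$ on $\{z>\frac12\sup z\}$, contrary to Lemma 2. So the solution is unique, and hence equals all its translates. ∎

**Proof of Proposition 1.** *Existence.* The function

$$f[e^{-st}]=(p-1)|s|^p-\kappa|s|^{p-2}s-\mu$$

is bounded. Choose $K$ with $1\le f[e^{-st}]+K\le2K$. Apply Lemma 3 with $(\mu,b,\gamma,m)$ replaced by $(\mu-K,1,s,\varepsilon)$. We obtain $\Omega_\varepsilon$ such that, for the original $\mu$,

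$$f[e^{-st}\Omega_\varepsilon]=(\Omega_\varepsilon)^\varepsilon-K,\qquad 1\le(\Omega_\varepsilon)^\varepsilon\le2K.$$

By (E1), $\nabla\ln\Omega_\varepsilon$ is bounded in $C^\alpha$. Along a sequence $\varepsilon\to0$, the functions $(\Omega_\varepsilon)^\varepsilon$ therefore tend to a constant, and $\Omega_\varepsilon/\|\Omega_\varepsilon\|_p$ tends to an eigenfunction.

*Uniqueness.* Lemma 2 gives uniqueness of $\Lambda(s)$. Uniqueness of $\phi_s$ follows from (E4) if $s\ne0$. If $s=0$, integrate (5) over $S$ to get $Y_1=Y_2$.

*Dependence on the parameters.* Lemma 2 also gives

$$\big|\Lambda(s)+(p-1)|s|^p-\kappa|s|^{p-2}s\big|\le\|\mu\|_\infty.$$

It shows too that adding $g$ to $\mu$ changes $\Lambda(s)$ by an amount between $\operatorname{ess\,inf}g$ and $\operatorname{ess\,sup}g$. By compactness and uniqueness, $(\Lambda(s),\phi_s)\in\mathbb R\times C^1$ depends continuously on $(s,\mu)\in\mathbb R\times L^\infty$.

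Suppose $s_*\le s<s'$ and $\Lambda(s)\le\Lambda(s')$. Lemma 1(ii) would give $v_s\le Cv_{s'}$ for $t\ge0$, which is false. Thus $\Lambda$ is strictly decreasing for $s\ge s_*$. Reflection handles $s\le s_*$.

For $s=s_*$, the eigenvalue equation is the Euler–Lagrange equation of the stated minimization problem. That problem has a positive minimizer, so uniqueness gives the formula for $\Lambda_*$.

Finally, if $\Lambda(\gamma)<0$, then $\varepsilon v_\gamma$ is a subsolution for small $\varepsilon$. Lemma 3 gives $u^*$. ∎

**Lemma 4 (Liouville theorem).** *Let $\Lambda_*>0$, and let $h$ be entire and admissible with $f[h]=0$. If $h/v_*$ is bounded for $t\ge0$, then $h=cv_+$. If it is bounded for $t\le0$, then $h=cv_-$.*

*Proof.* By reflection it suffices to prove the first statement. Apply Lemma 1(ii) to $(h,cv_+)$ and $(cv_+,h)$. It shows that $\max_Sh/v_+$ is nonincreasing and $\min_Sh/v_+$ is nondecreasing. By (E1), they have finite positive limits $M\ge M'$ as $t\to-\infty$, and $M'\le h/v_+\le M$. We must show $M=M'$.

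Let $\hat h$ be a limit of $e^{s_+T}h(\cdot+T)$ as $T\to-\infty$. On every slice, $\hat h/v_+$ has maximum $M$ and minimum $M'$. If $s_+\ne0$, then (E4) gives $M=M'$.

Suppose $s_+=0$, so that $\kappa\ne0$. The function $\hat h$ minimizes $\int e^{\kappa t}(|Dg|^p+\mu g^p)$ among positive $C^1$ functions $g$ that agree with it outside a finite cylinder. Indeed, testing (2) with $e^{\kappa t}(g^p-\hat h^p)$ shows that the energy difference is $\int e^{\kappa t}g^pB(D\ln g,D\ln\hat h)\ge0$.

Since $\mu$ does not depend on $t$, the variations $\hat h(t+\varepsilon\eta(t),\sigma)$ give, in distributions,

$$H'=-\kappa\int_S|D\hat h|^{p-2}\hat h_t^2,\qquad H=\int_S\Big(|D\hat h|^{p-2}\hat h_t^2-\frac{|D\hat h|^p+\mu\hat h^p}{p}\Big).$$

The function $H$ is bounded, so $\iint|D\hat h|^{p-2}\hat h_t^2<\infty$. A limit of $\hat h(\cdot+T)$ as $T\to\infty$ is therefore independent of $t$. By Proposition 1 it is a multiple of $\phi_0$. Its ratio to $\phi_0$ still has maximum $M$ and minimum $M'$, so $M=M'$. ∎

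## 4. The leading exponent

Let $u$ solve (3) for large $t$. Put $U=e^{\gamma t}u$, which is bounded, and $f=f[u]$.

**Suppose $U$ does not tend to zero.** Some sequence of translates converges to an entire solution $\tilde u\le Ce^{-\gamma t}$. Lemma 2 for $(\tilde u,v_\gamma)$ forces $\Lambda(\gamma)<0$.

For small $\varepsilon$, the subsolution $\varepsilon v_\gamma$ lies below $u$ on a sequence of slices tending to infinity, by (E1). By Lemma 1(i), it lies below $u$ between these slices. Thus $u\asymp e^{-\gamma t}$. By Lemma 3, every limit of translates equals $u^*$, so $u\sim u^*$.

**Suppose $U\to0$.** Then $f\to0$. Every limit $h$ of $u(\cdot+T)/u(T,\sigma_0)$ as $T\to\infty$ is entire with $f[h]=0$.

First let $\Lambda_*\le0$. Lemma 1(ii) and its mirror image, applied to $(cv_*,h)$, show that $\min_Sh/v_*$ is constant. So the oscillation of $\ln(h/v_*)$ on the whole cylinder is bounded independently of $h$. Lemma 2 for $(v_*,h)$ now forces $\Lambda_*=0$. Also, for every $L$, the oscillation of $\ln(u/v_*)$ on $[T,T+L]\times S$ is eventually bounded by a constant independent of $L$. Hence $\ln(u/v_*)=o(t)$.

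Next let $\Lambda_*>0$. By Lemma 1(i), on each interval the function $\max_Su/v_*$ takes its maximum at an endpoint. It is therefore eventually monotone, and all limits $h$ inherit the same monotonicity. By Lemma 4,

$$D\ln(u/v_s)\to0\quad\text{for } s=s_+\text{ or for } s=s_-. \tag{7}$$

In summary, **either $\Lambda(\gamma)<0$ and $u\sim u^*$, or**

$$\Lambda_*\ge0,\qquad U\to0,\qquad u=e^{-st+o(t)}\ \text{ with }\ s\in\{s_-,s_+\},\ s\ge\gamma. \tag{8}$$

If $s>\gamma$ in (8), then $f=O(e^{-ct})$. Sections 5 and 6 determine the exact behaviour under (8).

## 5. Simple roots: $\Lambda_*>0$

Fix $s\in\{s_-,s_+\}$ and write $\phi=\phi_s$ and $g=b\phi^m$. Let $s(\varepsilon)$ be the corresponding zero for the potential $\mu+\varepsilon g$. Let $\tilde v_\varepsilon=e^{-s(\varepsilon)t}\tilde\phi_\varepsilon$ be its normalized separable solution, so that $f[\tilde v_\varepsilon]=\varepsilon g$.

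By the proof of Proposition 1, $\delta(\varepsilon)=|s(\varepsilon)-s|$ is continuous and strictly increasing, and $\tilde\phi_\varepsilon\to\phi$ in $C^1$.

**Lemma 5.** *As $\varepsilon\to0$,*

$$n_\varepsilon:=\delta(\varepsilon)+\|\ln(\tilde\phi_\varepsilon/\phi)\|_\infty\le C\varepsilon^\alpha.$$

*Moreover, $\delta(\varepsilon)\sim d\,\varepsilon^{1/j}$ with $d>0$ in the following cases: $j=1$ if $s\ne0$, or if $p\ge2$ and $\mu\not\equiv0$; and $j=p-1$ if $s=0$ and $\mu\equiv0$.*

*Proof.* Take the pair $(\tilde v_\varepsilon,v_s)$, and let $\rho=e^{(\kappa-ps)t}\phi^p$. Note that $\kappa\ne ps$.

If $s\ne0$, identity (6) reads

$$\operatorname{div}(\rho\,a_\varepsilon Dz)=\rho(\varepsilon g-\mathbf c_\varepsilon\cdot Dz).$$

Here $a_\varepsilon$ is bounded in $C^\alpha$ and tends to the positive definite matrix $a=A'(D\ln v_s)$, while $\mathbf c_\varepsilon\to0$ uniformly. By linear $C^{1,\alpha}$ estimates, $z/(n_\varepsilon+\varepsilon)$ converges along subsequences to functions $\zeta=-\lambda t+\chi(\sigma)$ satisfying

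$$\operatorname{div}(\rho\,\mathcal A(D\zeta))=\vartheta^j\rho g,\qquad|\lambda|+\|\chi\|_\infty+\vartheta=1,\qquad\int_S\chi\phi^p=0, \tag{9}$$

with $\vartheta\ge0$, $\mathcal A(\xi)=a\xi$ and $j=1$.

If $s=0$ and $\mu\equiv0$, then $v_s=1$. The functions $(\tilde v_\varepsilon-1)/(n_\varepsilon+\varepsilon^{1/(p-1)})$ and their $p$-Laplacians are locally bounded. By [To] we again obtain limits satisfying (9), now with $\mathcal A=A$ and $j=p-1$.

In both cases, two solutions $\zeta_i=-\lambda_it+\chi_i$ of the differential equation in (9) with the same $\vartheta$ have $\lambda_1=\lambda_2$. Otherwise one of $(\zeta_1-\zeta_2)^\pm$ would be supported in a half-cylinder on which $\rho$ decays exponentially. Testing the difference of the equations with it would show that it is constant, which is absurd.

If $\lambda=0$ in (9), the strong maximum principle makes $\chi$ constant. Then $\chi=0$ and $\vartheta=0$, which is impossible. So $\lambda\ne0$, and comparison with the solution $\zeta=0$ shows $\vartheta\ne0$. By homogeneity, $d=|\lambda|/\vartheta$ does not depend on the subsequence. Therefore $n_\varepsilon\le C\varepsilon^{1/j}$ and $\delta(\varepsilon)\sim d\varepsilon^{1/j}$.

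It remains to treat $s=0$ and $\mu\not\equiv0$. Put $J=-\kappa s(\varepsilon)\int_S\phi^p|Y_1|^{p-2}$. Integrating (5) and (6) over $S$ gives

$$(1+o(1))J\ge\varepsilon\int_Sg\tilde\phi_\varepsilon^p,\qquad J=\varepsilon\int_Sg\phi^p-\int_S\phi^pB(Y_2,Y_1).$$

Hence $J\sim\varepsilon\int_Sg\phi^p$ and $\int_SB(Y_2,Y_1)=o(\varepsilon)$. By (4), interpolation and the normalization, $n_\varepsilon\le C\varepsilon^\alpha$. If $p\ge2$, then

$$\int_S\phi^p|Y_1|^{p-2}\to\int_S\phi^2|\nabla\phi|^{p-2}.$$

This limit is positive because $\phi$ is not constant. So $\delta(\varepsilon)\sim d\varepsilon$. ∎

When $\delta(\varepsilon)\sim d\varepsilon^{1/j}$, integration gives $w(t)\sim(mdt/j)^{-j/m}$. These are the rates stated in Theorem A.

Now let $u$ satisfy (7) and (8). Put $z=\ln(u/v_s)$, $\overline z=\max_Sz$ and $\underline z=\min_Sz$. Then $Dz\to0$ and $\overline z-\underline z\to0$. Throughout the rest of this section, $t$ is large.

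### 5.1. The case $s=s_-$

Apply the mirror image of Lemma 1(iii) to $(u,cv_s)$ on $[t/2,t+1]$. It gives

$$\overline z(t)\le\overline z(t+1)+Ce^{-ct}.$$

So $z$ is bounded below. Since $U\to0$, this **excludes $\gamma=s_-$**. Hence $f\le\varepsilon g$ on $[t/2,t+1]$ with $\varepsilon=Ce^{-ct}$.

The same lemma for $(c\tilde v_\varepsilon,u)$, together with Lemma 5, gives

$$\underline z(t+1)\le\underline z(t)+Ce^{-ct}.$$

Thus $\underline z$ converges to a finite limit along the integers. Since $Dz\to0$, we get $u\sim cv_-$.

### 5.2. The case $s=s_+>\gamma$

Whenever $s=s_+$, Lemma 1(ii) shows that $\overline z$ is nonincreasing. If $f\le\varepsilon g$ on $[t,\infty)$, the same lemma for $(c\tilde v_\varepsilon,u)$ gives

$$\underline z(t')\ge\underline z(t)-\delta(\varepsilon)(t'-t)-C\varepsilon^\alpha\qquad(t'\ge t). \tag{10}$$

If $\gamma<s_+$, take $t'=t+1$ and $\varepsilon=Ce^{-ct}$. Summing shows that $z$ is bounded below. Hence $u\sim cv_+$.

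### 5.3. The case $s=s_+=\gamma$

Now $f=ge^{mz}$ and $z\to-\infty$. Fix $\eta>0$ and put $\varepsilon_n=e^{-mn\eta}$. For large $n$, let $\tau_n$ and $\tau_n'$ be the first times at which $\overline z$ and $\underline z$, respectively, equal $-n\eta$. We claim that

$$\delta(\varepsilon_{n-1})(\tau'_{n+1}-\tau'_n)\ge\eta-\beta_n,\qquad\delta(\varepsilon_{n+2})(\tau_{n+1}-\tau_n)\le\eta+\beta_n, \tag{11}$$

where $\beta_n=Ce^{-cn}$ and the constants may depend on $\eta$.

For $t\ge\tau_n'$ we have $z\le-n\eta+o(1)$, so $f\le\varepsilon_{n-1}g$. The first inequality follows from (10).

On $[\tau_n,\tau_{n+1}]$ we have $z\ge-(n+1)\eta-o(1)$. This bound persists up to time $\tau_{n+1}+n$, by (10) with $\varepsilon=\varepsilon_n$, because $n\delta(\varepsilon_n)\to0$. So $f\ge\varepsilon_{n+2}g$ on $[\tau_n,\tau_{n+1}+n]$. Apply Lemma 1(iii) to $(u,c\tilde v_{\varepsilon_{n+2}})$ on this interval and evaluate at $\tau_{n+1}$. With Lemma 5, this gives the second inequality.

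Let $\Theta(x)=\int_0^xdy/\delta(e^{-my})$, so that $w(\Theta(x))=e^{-x}$. Choose $n_0$ large, with $\sum_{n\ge n_0}\beta_n\le\eta$, and set

$$x_n=(n+2)\eta+\sum_{n_0\le i<n}\beta_i,\qquad x_n'=(n-2)\eta-\sum_{n_0\le i<n}\beta_i.$$

Since $\Theta'$ is increasing, (11) gives

$$\tau_{n+1}-\tau_n\le\Theta(x_{n+1})-\Theta(x_n),\qquad\tau'_{n+1}-\tau'_n\ge\Theta(x'_{n+1})-\Theta(x'_n).$$

Summing, we obtain $\tau_n\le\Theta((n+3)\eta)+C$ and $\tau_n'\ge\Theta((n-3)\eta)-C$. Consequently

$$\ln w(t+C)-4\eta\le z(t,\sigma)\le\ln w(t-C)+4\eta.$$

Since $w'/w\to0$ and $\eta$ is arbitrary, $u\sim w(t)v_+$.

## 6. The double root: $\Lambda_*=0$

Take the pair $(u,v_*)$. Write

$$\phi=\phi_{s_*},\quad X=D\ln v_*,\quad z=\ln(u/v_*),\quad Y=X+Dz,\quad F=A(Y)-A(X),$$

and $\langle h\rangle=\int_Sh\phi^p$. Since $e^{\kappa t}v_*^p=\phi^p$, identity (6) gives, for locally Lipschitz $\psi$,

$$\langle\psi F_0\rangle'=\langle F\cdot D\psi\rangle+\langle\psi\,(f-B(X,Y))\rangle. \tag{12}$$

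Because $s_*=0$ means $p=N$, exactly one of three cases holds:

- **Regular:** $s_*\ne0$ or $p=2$. Here $k=2$, and $a=A'(X)$ is uniformly positive definite.
- **Degenerate:** $p=N\ge3$ and $\mu\not\equiv0$. Here $k=2$, $X_0=0$ and $X\not\equiv0$. The minimum defining $\mathcal D$ is attained at $\chi=0$, and $\mathcal D=\langle|X|^{p-2}\rangle>0$.
- **Flat:** $p=N\ge3$ and $\mu\equiv0$. Here $k=p$, $X=0$ and $\phi=\mathcal D=1$.

In each case, with $k'=k/(k-1)$,

$$|F|^{k'}\le C\,F\cdot Dz\asymp B(X,Y)\asymp B(Y,X). \tag{13}$$

Write $h=\mathcal O(\beta)$ if $\frac1T\int_T^{2T}|h|\le CT^{-\beta}$ for large $T$. Write $h=\mathcal O(\beta+)$ if this holds with some exponent larger than $\beta$. Functions that are $\mathcal O(1+)$ are integrable at infinity. If $h=\mathcal O(\beta)$ and $0<\lambda\le1$, then $|h|^\lambda=\mathcal O(\lambda\beta)$.

Let $0\le\eta_T\le1$ be a cutoff equal to $1$ on $[T,2T]$, supported in $[T/2,4T]$, with $|\eta_T'|\le C/T$. Put $\Psi(x)=|x|^{k'-2}x$ and $c_k=p/k'$.

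**Lemma 6.** *Suppose $f\ge0$ and $\langle f\rangle=\mathcal O(k)$. Then there are functions $y(t)$ and $P(t)$ such that $z-y\to0$ uniformly in $\sigma$, $|P|\le Ct^{1-k}$, and*

$$y'=\Psi(P),\qquad P'=\frac{\langle f\rangle}{\mathcal D}-c_k|P|^{k'}+\mathcal O(k+).$$

*Proof.* Put $K=\langle F_0\rangle$, $I=\langle F\cdot Dz\rangle$ and $E=\langle B(X,Y)\rangle\asymp I$.

**Step 1: decay.** By (12) and (13), $K'=\langle f\rangle-E$ and $|K|\le CE^{1/k'}$. Multiply the equation by $\eta_T^k$, integrate by parts and use Young's inequality. This gives $E,I=\mathcal O(k)$. By (4) and interpolation,

$$\|Dz(t,\cdot)\|_\infty\le Ct^{-\alpha}.$$

So $K\to0$. Since $K'=\mathcal O(k)$, we get $|K|\le Ct^{1-k}$.

**Step 2: an average of $z$.** In the regular case, let $\chi$ be a minimizer in the definition of $\mathcal D$, and put $\Gamma=(1,\nabla\chi)$. Then $\chi\in C^1$ by linear regularity. Also $\langle a\Gamma\cdot(0,\nabla\psi)\rangle=0$ for all $\psi$, and so $\langle(a\Gamma)_0\rangle=\mathcal D$. Define

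$$\mathcal Dy=\begin{cases}\langle(a\Gamma)_0\,z\rangle-\langle\chi F_0\rangle&\text{(regular)},\\ \langle|X|^{p-2}z\rangle&\text{(degenerate)},\\ \langle z\rangle&\text{(flat)}.\end{cases}$$

In every case $z-y=O(t^{-\alpha})$. Let $M=\langle(z-y)F_0\rangle$. By (12) and (13),

$$M'=I-y'K+\mathcal O(k+),\qquad|M|\le Ct^{-\alpha}I^{1/k'}=\mathcal O((k-1)+). \tag{14}$$

Testing (14) with $\eta_T$ gives the implication

$$0\le R\le C(I-y'K)+\mathcal O(k+)\quad\Longrightarrow\quad R=\mathcal O(k+). \tag{15}$$

**Step 3.** We claim that

$$y'=\Psi(K/\mathcal D)+\mathcal O(1+),\qquad E=c_kI+\mathcal O(k+). \tag{16}$$

*Regular case.* Taylor's formula gives

$$F=aDz+O(|Dz|^2),\qquad B(X,Y)=\tfrac p2F\cdot Dz+O(|Dz|^3).$$

Since $I\asymp\langle|Dz|^2\rangle$, the second claim follows. For the first, use (12) with $\psi=\chi$:

$$\mathcal Dy'=\langle a\Gamma\cdot Dz\rangle-\langle F\cdot(0,\nabla\chi)\rangle+\mathcal O(2)=K+\mathcal O(2).$$

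*Degenerate case.* Here $K=\langle|Y|^{p-2}z_t\rangle$ and $\mathcal Dy'=\langle|X|^{p-2}z_t\rangle$. In particular, $y'^2\le CI$ and $y'=O(t^{-\alpha})$. Since $p\ge3$ and $|Dz|\le|X|+|Y|$,

$$|K-\mathcal Dy'|\le C\big\langle(|X|+|Y|)^{p-3}|Dz|^2\big\rangle\le CI^{1-1/p}=\mathcal O(2-2/p).$$

This proves the first claim.

Let $\varrho=\frac12(|X|^{p-2}+|Y|^{p-2})$. Then

$$F\cdot Dz=\varrho|Dz|^2+\tfrac12(|Y|^{p-2}-|X|^{p-2})(|Y|^2-|X|^2)\ge\varrho|Dz|^2.$$

Also $2\langle\varrho z_t\rangle=K+\mathcal Dy'$ and $\langle\varrho\rangle=\mathcal D+O(t^{-\alpha})$. Hence

$$R:=\langle\varrho\,|Dz-y'\mathbf e|^2\rangle\le I-y'K+Ct^{-\alpha}y'^2.$$

By (15), $R=\mathcal O(2+)$.

The Hessian of $|\xi|^p$ is locally Lipschitz, so

$$\big|B(X,Y)-\tfrac p2F\cdot Dz\big|\le C\min\big(|Dz|^3,\varrho|Dz|^2\big)\le C\big(|y'|^3+\varrho|Dz-y'\mathbf e|^2\big).$$

For the last inequality, separate the cases $|Dz|\le2|y'|$ and $|Dz|>2|y'|$. Averaging proves the second claim.

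*Flat case.* Here $E=(p-1)I=c_kI$ exactly, and $|y'|^p\le I$. Moreover,

$$R:=\langle|Dz-y'\mathbf e|^p\rangle\le C\big\langle(A(Dz)-A(y'\mathbf e))\cdot(Dz-y'\mathbf e)\big\rangle=C(I-y'K).$$

So $R=\mathcal O(p+)$ by (15). By Hölder's inequality,

$$\big|K-|y'|^{p-2}y'\big|\le CI^{(p-2)/p}R^{1/p}=\mathcal O((p-1)+).$$

Since $\Psi$ is Hölder continuous with exponent $1/(p-1)$, the first claim follows.

**Step 4.** Set $P=(K+c_kM)/\mathcal D$. By (14), (16) and $|K|\le Ct^{1-k}$,

$$\mathcal DP'=\langle f\rangle-c_ky'K+\mathcal O(k+)=\langle f\rangle-c_k\mathcal D\,|K/\mathcal D|^{k'}+\mathcal O(k+).$$

Thus $P'=\mathcal O(k)$. As $P\to0$, we get $|P|\le Ct^{1-k}$. Next,

$$\big||P|^{k'}-|K/\mathcal D|^{k'}\big|\le C|M|/t=\mathcal O(k+),$$

$$|\Psi(P)-\Psi(K/\mathcal D)|\le C|M|^{1/(k-1)}=\mathcal O(1+).$$

The first estimate gives the equation for $P$. The second, with (16), shows that $y'-\Psi(P)$ is integrable. Adding $\int_t^\infty(y'-\Psi(P))$ to $y$ completes the proof. ∎

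Put $\tau=\ln t$ and $\xi=t^{k-1}P$, and let a dot denote $d/d\tau$. Under the hypotheses of Lemma 6, $\xi$ is bounded and

$$\dot y=\Psi(\xi),\qquad\dot\xi=G(\xi)+\frac{t^k\langle f\rangle}{\mathcal D}+\mathfrak r,\qquad G(\xi)=(k-1)\xi-c_k|\xi|^{k'}, \tag{17}$$

where $\int_\tau^\infty|\mathfrak r|\le Ce^{-\alpha\tau}$.

### 6.1. The case $\gamma<s_*$

Under (8), $f=O(e^{-ct})$. So Lemma 6 applies, and the term in $f$ can be absorbed into $\mathfrak r$. The bounded function $\tilde\xi=\xi+\int_\tau^\infty\mathfrak r$ satisfies

$$\dot{\tilde\xi}=G(\tilde\xi)+O(e^{-\alpha\tau}).$$

For large $\tau$, it can cross a given level where $G\ne0$ in only one direction. Hence it converges, necessarily to a zero of $G$.

The $C^1$ function $G$ has exactly two zeros, given by $\Psi(\xi)=0$ and $\Psi(\xi)=k/p$. Both are simple, so the convergence is exponential in $\tau$. Integrating $\dot y=\Psi(\xi)$ shows that either $y$ or $y-\frac kp\ln t$ has a finite limit. Thus

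$$u\sim cv_*\qquad\text{or}\qquad u\sim c\,t^{k/p}v_*.$$

### 6.2. The case $\gamma=s_*$

We first check the hypothesis of Lemma 6. Identity (5) reads

$$\operatorname{div}(U^pF)=U^p\big(bU^m+B(Y,X)\big).$$

Test with $\eta_T^l$, where $l=k(p+m)/m$. By (13) and Young's inequality,

$$\iint\eta_T^lU^{p+m}\le CT^{-k}\iint\eta_T^{l-k}U^p.$$

Hölder's inequality gives $\langle U^{p+m}\rangle=\mathcal O(l)$, and then $\langle f\rangle=\mathcal O(k)$.

Put $Q=\mathcal D^{-1}t^ke^{my}\int_Sb\phi^{q+1}$. System (17) becomes

$$\dot\xi=G(\xi)+(1+o(1))Q+\mathfrak r,\qquad\dot Q=Q\,(k+m\Psi(\xi)).$$

The function $Q$ is bounded, because $\int_\tau^{\tau+1}Q\le C$ and $|\dot Q|\le CQ$. So for any $\tau_n\to\infty$, a subsequence of $(\xi,Q)(\cdot+\tau_n)$ converges to a bounded solution on $\mathbb R$ of the same system without error terms. Let $\xi_*=-(k/m)^{k-1}$, the zero of $k+m\Psi$.

We have $\liminf Q>0$. Otherwise, let $\tau_n$ be the first time at which $Q=1/n$. Then $\xi(\tau_n)\le\xi_*$. The limit solution has $Q\equiv0$, $\xi(0)<0$ and $\dot\xi\le(k-1)\xi$. It is therefore unbounded, a contradiction.

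Now choose $\tau_n$ realizing $\limsup Q$. In the limit solution, $Q$ has a positive maximum at $0$. Hence $\xi(0)=\xi_*$ and

$$0\ge\frac{d^2}{d\tau^2}\ln Q\,\Big|_{\tau=0}=m\Psi'(\xi_*)\big(G(\xi_*)+Q(0)\big).$$

So $\limsup Q\le-G(\xi_*)$. The same argument at a minimum gives $\liminf Q\ge-G(\xi_*)$. Therefore

$$Q\to-G(\xi_*)=\frac{(k-1)k^{k-1}(q+1)}{m^k}.$$

This says that $u\sim C_*t^{-k/m}v_*$.

Sections 4–6 together show that every local solution has one of the profiles listed in Theorem A.

## 7. Global solutions and existence

**Proof of Theorem B.** If $\Lambda(\gamma)\ge0$, a global solution $u$ would contradict Lemma 2 for $(u,v_\gamma)$, in view of (E2).

Two global solutions with $u_1\sim u_2$ at both ends coincide. Indeed, $(1+\varepsilon)u_2$ is a supersolution, so Lemma 1(i) gives $u_1\le(1+\varepsilon)u_2$, and the roles can be exchanged. With row (a), this proves statement 2.

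For statement 3, reflection allows us to assume $\gamma<s_-$. By row (b), every global solution satisfies $u\sim u^*=o(v_*)$ as $t\to-\infty$. If also $u\sim cv$ at $+\infty$, Lemma 1(ii) would make $\max_Su/v_*$ nonincreasing on $\mathbb R$, which is impossible. By row (c), either $u=u^*$ or $u\sim cV$ at $+\infty$. In the second case $c$ determines $u$.

For existence, let $u_{n,\lambda}$ solve (3) on $[-n,n]\times S$ with boundary values $\lambda u^*$, where $0<\lambda\le1$. Lemma 1(i) gives

$$u_{n,1}=u^*,\qquad u_{n,\lambda}\le C_n\lambda v_*,\qquad u_{n,\lambda}\le u_{n,\lambda'}\le\frac{\lambda'}{\lambda}u_{n,\lambda}\quad(\lambda\le\lambda').$$

So we can choose $\lambda_n$ such that $u_{n,\lambda_n}=u^*/2$ at a fixed point $(0,\sigma_0)$. By (E1), a subsequence converges to a global solution different from $u^*$. It is asymptotic to $cV$ for some $c>0$. Translation by $T$ multiplies $c$ by $e^{(\gamma-s_-)T}$, so every $c$ occurs.

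The symmetry statement follows from uniqueness. ∎

**Existence in Theorem A.** The profiles $u^*$ and $cV$ are realized by global solutions. For the others, let $\Lambda_*\ge0$ and $\gamma\le s_+$. Solve (3) on $[0,n]\times S$ with boundary values $v_+$. These solutions lie below $v_+$, by Lemma 1(i). By the interior and boundary estimates, a subsequence converges to a solution $u\le v_+$ on $\{t\ge0\}$ that equals $v_+$ at $t=0$.

By the classification, $u$ has the last profile in the relevant row among (c)–(f). When $\gamma<s_+$, translation produces every constant $c$. This completes the proof of Theorem A. ∎

## References

- [AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998).
- [BC] M.-F. Bidaut-Véron, H. Chen, *A quasilinear elliptic equation with absorption term and Hardy potential*, arXiv:2410.11659.
- [Ci] F. C. Cîrstea, *A complete classification of the isolated singularities for nonlinear elliptic equations with inverse square potentials*, Mem. Amer. Math. Soc. 227 (2014).
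- [CD] F. C. Cîrstea, Y. Du, *Isolated singularities for weighted quasilinear elliptic equations*, J. Funct. Anal. 259 (2010).
- [CF1] F. C. Cîrstea, M. Fărcăşeanu, *Sharp existence and classification results for nonlinear elliptic equations in $\mathbb R^N\setminus\{0\}$ with Hardy potential*, J. Differential Equations 292 (2021).
- [CF2] F. C. Cîrstea, M. Fărcăşeanu, *Elliptic equations with Hardy potentials and gradient-dependent absorption: existence and refined asymptotics*, arXiv:2603.23771.
- [FP] M. Fraas, Y. Pinchover, *Positive Liouville theorems and asymptotic behavior for p-Laplacian type elliptic equations with a Fuchsian potential*, Confluentes Math. 3 (2011).
- [FV] A. Friedman, L. Véron, *Singular solutions of some quasilinear elliptic equations*, Arch. Rational Mech. Anal. 96 (1986).
- [GV] B. Guerch, L. Véron, *Local properties of stationary solutions of some nonlinear singular Schrödinger equations*, Rev. Mat. Iberoamericana 7 (1991).
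- [Ho] Y. Hou, *Fuchsian-type singularity for the Finsler p-Laplacian with potential*, arXiv:2606.24700.
- [Li] G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).
- [PV] A. Porretta, L. Véron, *Separable p-harmonic functions in a cone and related quasilinear equations on manifolds*, J. Eur. Math. Soc. 11 (2009).
- [To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).
- [Tr] N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).
- [VV] J. L. Vázquez, L. Véron, *Removable singularities of some strongly nonlinear elliptic equations*, Manuscripta Math. 33 (1980).
- [WD] L. Wei, Y. Du, *Exact singular behavior of positive solutions to nonlinear elliptic equations with a Hardy potential*, J. Differential Equations 262 (2017).
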